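\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}
\renewcommand\div{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}
\newcommand\E{{\mathcal{E}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\eps{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness for the Boussinesq system]
{Non-uniqueness for the Boussinesq System with Temperature-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that finite energy solutions of the unforced Boussinesq system in $\R^2$ are not unique, for every non-constant smooth viscosity law bounded from above and away from zero, and for a dense set of data. The initial temperatures belong to $H^s$ for all $s<1$, hence to $L^p$ for all finite $p$. Both ranges are optimal. In $\R^3$, an arbitrarily weak dependence of the viscosity on the temperature destroys the uniqueness in $C([0,T],L^3)\times C([0,T],L^1)$, even inside the subclasses where it holds for constant viscosity.
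\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Boussinesq system is the basic model of thermal convection in an incompressible fluid. Heat is carried and diffused by the flow, and it acts back on the flow through buoyancy. In real fluids it also acts in a second way, because the viscosity varies with the temperature.

Our subject is the effect of this second coupling on uniqueness. In dimension $d=2$ or $3$ we consider
\begin{equation}
\label{B}
\left\{
\begin{aligned}
 &\partial_t \theta +u \cdot \nabla \theta =  \Delta \theta\\
 &\partial_t u +u\cdot\nabla u+\nabla p=\div\bigl(2\mu(\theta)Du\bigr)+\theta e_d\\
 &\div u=0\\
 &u|_{t=0}=u_0,\quad\theta|_{t=0}=\theta_0,
\end{aligned}
\right.
\qquad x\in \R^d,\ t>0.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$, and the deviation $\theta$ of the temperature from a reference value. We write $Du=\frac12(\nabla u+\nabla u^T)$, and $e_d$ points upwards. Throughout the paper,
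\begin{equation}
\label{H}
\mu\in C^2(\R),\qquad 0<\mu_-\le\mu\le\mu_+<\infty .
\end{equation}

By a \emph{finite energy solution} we mean a distributional solution with $u$ and $\theta$ in
\[
\E_T=C([0,T],L^2(\R^d))\cap L^2((0,T),H^1(\R^d)).
\]
Such a solution is also mild. That is, for any $\nu>0$, and with $\P$ the Leray projector,
\begin{equation}
\label{IE}
\left\{
\begin{aligned}
 &\theta(t)=e^{t\Delta}\theta_0-\int_0^t e^{(t-s)\Delta}\div(u\theta)\dd s,\\
 &u(t)=e^{\nu t\Delta}u_0+\int_0^t e^{\nu(t-s)\Delta}\P\Bigl[\div\bigl(2(\mu(\theta)-\nu)Du-u\otimes u\bigr)+\theta e_d\Bigr]\dd s.
\end{aligned}
\right.
\end{equation}

Assume for a moment that $\mu$ is constant. If $d=2$, finite energy solutions are unique, by the same argument as for the Navier--Stokes equations. If $d=3$, the scaling of the system singles out the class
\begin{equation}
\label{natural}
C([0,T],L^3(\R^3))\times C([0,T],L^1(\R^3)).
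\end{equation}
Brandolese and He~\cite{BH} extended the theorem of Furioli, Lemari\'e-Rieusset and Terraneo~\cite{FLT} to this setting. They proved that a mild solution in~\eqref{natural} is unique provided that $\theta\in L^\infty_{\rm loc}((0,T),L^{q,\infty})$ for some $q>3/2$. Brandolese and Monniaux~\cite{BM} then obtained uniqueness in $C([0,T],L^3)\times L^2((0,T),L^{3/2})$.

For variable viscosity, the reference result in the plane is due to He and Liao, who also allow a variable conductivity.

\begin{proposition}[{\cite[Theorem 1.2]{HL}}]
\label{prop:HL}
Let $d=2$ and let $\mu'$ and $\mu''$ be bounded. For every divergence-free $u_0\in L^2$ and every $\theta_0\in L^2$ there is a global finite energy solution of~\eqref{B}. It is unique if $\theta_0\in H^1$.
\end{proposition}

There is a gap of one full derivative between existence and uniqueness. He and Liao observe that their estimates fail for $\theta_0\in H^s$ with $s<1$, and that uniqueness is not to be expected there \cite[Remark~1.3]{HL}. To our knowledge, no example of non-uniqueness was known. Our main result provides one for every viscosity law that is not constant, and near any prescribed data.

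\begin{theorem}[Non-uniqueness]
\label{th:non}
Let $\mu$ be non-constant and satisfy~\eqref{H}. If $d=3$, assume also that $\mu_+\le(1+\delta_0)\mu_-$, where $\delta_0>0$ is an absolute constant. Let $\bar u_0,\bar\theta_0\in C_c^\infty(\R^d)$ with $\div\bar u_0=0$, let $0\le s<d/2$ and $\varepsilon>0$.

Then there exist $T>0$, a divergence-free $u_0$, and a compactly supported $\theta_0\in\bigcap_{r<d/2}H^r$, with
\[
\|u_0-\bar u_0\|_{L^2\cap L^d}+\|\theta_0-\bar\theta_0\|_{L^1\cap H^s}<\varepsilon,
\]
such that~\eqref{B} has two finite energy solutions $(u^0,\theta^0)$ and $(u^1,\theta^1)$ on $[0,T]$ whose velocities differ on every interval $(0,\tau)$. Both solutions satisfy the energy equalities, their temperatures are bounded away from $t=0$, and
\[
u^\sigma\in C([0,T],L^d)\cap L^{d+2}((0,T)\times\R^d),\qquad
\theta^\sigma\in C([0,T],L^q)\quad\text{for all }1\le q<\infty .
\]
\end{theorem}

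In the plane, therefore, \emph{uniqueness holds for all finite energy data if and only if the viscosity is constant}, and the exponent of $H^1$ in Proposition~\ref{prop:HL} cannot be lowered. In dimension three, both solutions lie in the uniqueness classes of~\cite{BH} and of~\cite{BM}, and the data can be as small as we wish. Those theorems thus fail under an arbitrarily small perturbation of the viscosity law.

The temperatures in Theorem~\ref{th:non} belong to all the finite Lebesgue spaces. This too is optimal, by the following companion result.

\begin{theorem}
\label{th:uni}
Let $d=2$ and let $\mu$ be Lipschitz and satisfy~\eqref{H}. Let $u_0,\theta_0\in L^2$, with $\div u_0=0$ and
\begin{equation}
\label{bloch}
\sup_{0<t<1}\sqrt t\,\|\nabla e^{t\Delta}\theta_0\|_\infty<\infty .
\end{equation}
Then~\eqref{B} has at most one finite energy solution.
\end{theorem}

Condition~\eqref{bloch} holds when $\theta_0$ is in $L^\infty$, in $H^1$, or more generally in ${\rm BMO}$.

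In Section~\ref{sec:proofs} we first collect some linear estimates and deduce Theorem~\ref{th:uni}. The rest of the section proves Theorem~\ref{th:non}. The data consist of infinitely many stages, at scales tending to zero. Each stage contains a weak velocity packet and, at some distance from it, $2d+1$ very hot or very cold spots of zero total heat. In the solution $(u^1,\theta^1)$, a small temperature dipole reaches the packet and changes the viscosity there. The packet responds by emitting a short pulse, which the pressure transmits to the spots. These move very slightly, but they carry so much heat that their displacement creates the dipole needed by the next larger stage. In the solution $(u^0,\theta^0)$ there is no dipole and no pulse.

The difficulty is that we know nothing about $\mu(\theta)$ near the spots, except that it lies in $[\mu_-,\mu_+]$. We deal with it in two ways. The packet is designed so that the pulse is over before the heat of the spots reaches it (Proposition~\ref{prop:pulse}). The remaining errors are controlled by a decay estimate for the Stokes system with measurable viscosity (Lemma~\ref{lem:stokes}). Both solutions and their common initial temperature are then obtained from a single fixed point.

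Our initial temperatures are unbounded from above and from below. We do not know whether uniqueness can fail for nonnegative temperatures. We also do not know whether the restriction on $\mu_+/\mu_-$ in dimension three can be removed.

For~\eqref{B}, weak solutions and local strong solutions in bounded domains were constructed by Lorca and Boldrini~\cite{LB}. Global regularity in the plane for smooth data is due to Wang and Zhang~\cite{WZ}; see also~\cite{SZ}. The idea of letting a discrepancy travel from arbitrarily small scales to a fixed one is not ours. For the Navier--Stokes equations it appears in the work of Coiculescu and Palasek~\cite{CP}, with data in ${\rm BMO}^{-1}$, and in that of Hou, Qin, Song and Zhang~\cite{HQSZ}, who obtain non-unique Leray--Hopf solutions in $\R^3$ from data in $L^{3,\infty}$. Those constructions need a Reynolds number that stays large at arbitrarily small scales, which is impossible for $u_0\in L^d$. In ours the Reynolds number tends to zero, and the amplification comes from the temperature.

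\section{Proof of the main theorems}
\label{sec:proofs}

\subsection{Preliminary estimates}
\label{sec:esti}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $Q_t=(0,t)\times\R^d$. We always take $T\le1$.

\begin{lemma}
\label{lem:heat}
Let $u\in L^\infty((0,T),L^d)\cap L^4(Q_T)$ be divergence-free and let $\theta_0\in L^2$. The first equation in~\eqref{B} has a unique solution $\theta\in\E_T$. Its $L^q$-norms, $1\le q\le\infty$, are non-increasing, and
\begin{equation}
\label{nash}
\|\theta(t)\|_2\le Ct^{-d/4}\|\theta(t/2)\|_1,\qquad \|\theta(t)\|_\infty\le Ct^{-d/4}\|\theta_0\|_2 .
\end{equation}
Let $t>0$ and let $\psi(x)$ satisfy $|\nabla\psi|\le t^{-1/2}$. If $c=0$, or if $c\in\R$ and $e^\psi\in L^2$, then
\begin{equation}
\label{davies}
\|e^\psi(\theta(t)-c)\|_2\le C\|e^\psi(\theta_0-c)\|_2,
\end{equation}
where $C$ depends only on the norm of $u$ in $L^\infty((0,T),L^d)$.
\end{lemma}

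\begin{proof}
We have $u\theta\in L^2(Q_T)$ for all $\theta\in\E_T$, so the energy method gives existence and uniqueness. The drift disappears from all the $L^q$-estimates. Their monotonicity follows, and so does~\eqref{nash}, by Nash's argument~\cite{Nash}.

For~\eqref{davies} we use Davies' method~\cite{Dav}. By truncation we can assume that $\psi$ is bounded from above. For $f(s)=e^\psi(\theta(s)-c)$ we have
\[
\frac12\frac{\rm d}{{\rm d}s}\|f\|_2^2+\|\nabla f\|_2^2=\int\bigl(|\nabla\psi|^2+u\cdot\nabla\psi\bigr)f^2
\le t^{-1}\|f\|_2^2+Ct^{-1/2}\|u\|_d\|f\|_2\|\nabla f\|_2 .
\]
Gronwall's lemma on $(0,t)$ gives the result.
\end{proof}

If $\theta_0$ is bounded and compactly supported, then~\eqref{davies} gives exponential decay in space. In that case $\int\theta$ is conserved and $\frac{\rm d}{{\rm d}t}\int x\,\theta=\int u\theta$.

Next we consider the Stokes system with a measurable viscosity $m\colon Q_T\to[\mu_-,\mu_+]$,
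\begin{equation}
\label{stokes}
\partial_tz-\div(2mDz)+\nabla p=\div F+f,\qquad \div z=0,\qquad z(0)=0 .
\end{equation}
It has a unique solution in $\E_T$ when $F\in L^2(Q_T)$ and $f\in L^\infty((0,T),L^2)$. We use the norms
\begin{align*}
N_t(z)&=\sup_{s\le t}s^\alpha\|z(s)\|_2+\|s^\alpha\nabla z\|_{L^2(Q_t)}+\|s^{\alpha-1/2}z\|_{L^2(Q_t)},\\
\|z\|_X&=\|z\|_{L^\infty((0,T),L^2\cap L^d)}+\|z\|_{(L^4\cap L^{d+2})(Q_T)}+\|\nabla z\|_{(L^2\cap L^{(d+2)/2})(Q_T)} .
\end{align*}

\begin{lemma}
\label{lem:stokes}
There is $\alpha\in(0,\frac18)$, depending only on $\mu_\pm$, such that
\begin{equation}
\label{decay}
N_t(z)\le C\|s^\alpha F\|_{L^2(Q_t)}+Ct^{1+\alpha}\|f\|_{L^\infty L^2}.
\end{equation}
If $d=2$, or if $\mu_+\le(1+\delta_0)\mu_-$ for a suitable absolute constant $\delta_0>0$, then also
\begin{equation}
\label{maxreg}
\|z\|_X\le C\|F\|_{(L^2\cap L^{(d+2)/2})(Q_T)}+C\sqrt T\,\|f\|_{L^\infty(L^2\cap L^5)},
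\end{equation}
and $z\in C([0,T],L^d)$ when the right-hand side is finite.
\end{lemma}

\begin{proof}
If $F=0$, then~\eqref{decay} follows from the energy estimate. So assume that $f=0$. Multiplying the energy identity by $s^{2\alpha}$, we get
\begin{equation}
\label{wen}
\sup_{s\le t}s^{2\alpha}\|z(s)\|_2^2+\|s^\alpha\nabla z\|_{L^2(Q_t)}^2\le C\alpha\|s^{\alpha-1/2}z\|_{L^2(Q_t)}^2+C\|s^\alpha F\|_{L^2(Q_t)}^2 ,
\end{equation}
with $C$ independent of $\alpha$. We now split the frequencies, in the spirit of~\cite{Sch}, by means of $s^{-1}\le|\xi|^2+s^{-2}|\xi|^{-2}$. As $\hat z(0,\xi)=0$ and $\alpha\le\frac14$, Hardy's inequality in time gives
\[
\int_0^ts^{2\alpha-1}|\hat z|^2\dd s\le\int_0^ts^{2\alpha}\bigl(|\xi|^2|\hat z|^2+16|\xi|^{-2}|\partial_s\hat z|^2\bigr)\dd s .
\]
The equation bounds the $\dot H^{-1}$-norm of $\partial_sz$ by $2\mu_+\|\nabla z\|_2+\|F\|_2$. Hence
\[
\|s^{\alpha-1/2}z\|_{L^2(Q_t)}\le C\|s^\alpha\nabla z\|_{L^2(Q_t)}+C\|s^\alpha F\|_{L^2(Q_t)} .
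\]
For small $\alpha$, the first term on the right of~\eqref{wen} can be absorbed. This proves~\eqref{decay}.

For $d=2$, \eqref{maxreg} is the energy estimate. Let $d=3$ and suppose first that $m\equiv\mu_-$. The contribution of $f$ is bounded directly from Duhamel's formula. For that of $F$, write $\P\div F=\div\tilde F$, where $F\mapsto\tilde F$ is bounded in $L^q$ for $1<q<\infty$. Maximal regularity for the heat equation \cite[Theorem~7.3]{Lem02} gives
\[
\|\nabla z\|_{L^q(Q_T)}\le C_q\,\mu_-^{-1}\|F\|_{L^q(Q_T)},\qquad q=2,\ 5/2 .
\]
Testing the equation with $|z|z$ and applying Sobolev's inequality to $|z|^{3/2}$, we find
\[
\sup_t\|z(t)\|_3^3+\|z\|_{L^5(Q_T)}^3\le C\|z\|_{L^5(Q_T)}\|F\|_{L^{5/2}(Q_T)}^2 .
\]
Together with the energy estimate, this proves~\eqref{maxreg}. The continuity in $L^3$ follows by density. For general $m$, we add $2(m-\mu_-)Dz$ to $F$ and sum a Neumann series, which converges if $2\delta_0\max(C_2,C_{5/2})<1$.
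\end{proof}

\subsection{The proof of Theorem~\ref{th:uni}}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
Let $h=e^{t\Delta}\theta_0$. For a divergence-free field $a$, put
\[
B(a,\phi)=-\int_0^te^{(t-s)\Delta}(a\cdot\nabla\phi)\dd s,\qquad
\|\phi\|_Z=\|\phi\|_{\E_T}+\|\phi\|_{L^\infty(Q_T)}+\|t^{1/8}\nabla\phi\|_{L^8_tL^4_x}.
\]
We claim that, with constants depending only on $\theta_0$,
\begin{equation}
\label{bil}
\|B(a,\phi)\|_Z\le C\|a\|_{L^4(Q_T)}\|\phi\|_Z,\qquad \|B(a,h)\|_Z\le C\|a\|_{L^4(Q_T)} .
\end{equation}
The bounds in $\E_T$ follow from $a\cdot\nabla\phi=\div(a\phi)$ and $\E_T\subset L^4(Q_T)$. For the others we use the Stein--Weiss inequality~\cite{SW}: if $1<r<8$ and $0\le\gamma<1-\frac1r$, then
\[
\Bigl\|t^\gamma\int_0^t(t-s)^{\frac1r-\frac98}g(s)\dd s\Bigr\|_{L^8(0,T)}\le C\|t^\gamma g\|_{L^r(0,T)} .
\]

The function $g=\|a\cdot\nabla\phi\|_2$ satisfies $\|t^{1/8}g\|_{L^{8/3}}\le\|a\|_{L^4(Q_T)}\|\phi\|_Z$, and
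\[
\|B(a,\phi)(t)\|_\infty\le C\int_0^t\frac{g(s)\dd s}{(t-s)^{1/2}},\qquad
\|\nabla B(a,\phi)(t)\|_4\le C\int_0^t\frac{g(s)\dd s}{(t-s)^{3/4}} .
\]
By~\eqref{bloch}, the function $g=\|a\cdot\nabla h\|_4$ satisfies $\|t^{1/2}g\|_{L^4}\le C\|a\|_{L^4(Q_T)}$, and
\[
\|B(a,h)(t)\|_\infty\le C\int_0^t\frac{g(s)\dd s}{(t-s)^{1/4}},\qquad
t^{1/8}\|\nabla B(a,h)(t)\|_4\le Ct^{1/2}\int_0^t\frac{g(s)\dd s}{(t-s)^{7/8}} .
\]
In each case H\"older's inequality bounds the first integral, and the Stein--Weiss inequality bounds the second. This proves~\eqref{bil}.

Now let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be two solutions. For small $T$, the operator $B(u,\cdot)$ is a contraction both in $\E_T$ and in $Z$. As $\theta-h=B(u,h)+B(u,\theta-h)$, we get $\|\theta-h\|_Z\le C$. The same holds for $\tilde\theta$. Let $w=u-\tilde u$ and $\phi=\theta-\tilde\theta$. Since $\phi=B(u,\phi)+B(w,\tilde\theta)$, we have $\|\phi\|_Z\le C\|w\|_{L^4(Q_T)}$. The energy estimate for $w$ then gives
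\[
\|w\|_{\E_T}\le C\bigl(\|u\|_{L^4(Q_T)}+\|\tilde u\|_{L^4(Q_T)}+\|\nabla\tilde u\|_{L^2(Q_T)}+T\bigr)\|w\|_{\E_T} .
\]
Hence $w=0$ and $\phi=0$ if $T$ is small. By~\eqref{nash}, $\theta(t)$ is bounded for every $t>0$, so it satisfies~\eqref{bloch}. The argument can thus be restarted at any time up to which the solutions agree.
\end{proof}

\subsection{Existence of a pulse}
\label{sec:pulse}

From now on $\mu$ is as in Theorem~\ref{th:non}. Fix $\theta_*\in\R$ with $\mu'(\theta_*)\ne0$, and let $\nu=\mu(\theta_*)$. Let $G_t$ be the heat kernel, and let
\[
H(t,x)=\partial_1G_t(x)
\]
be the heat dipole. Denote by $\mathcal A$ the space of real divergence-free fields $A$ with $\hat A\in C_c^\infty(\R^d\setminus\{0\})$. For $A\in\mathcal A$, set
\[
U=e^{\nu t\Delta}A,\qquad \Sigma=2\mu'(\theta_*)\,H\,DU,\qquad V=\int_0^te^{\nu(t-s)\Delta}\P\div\Sigma\dd s .
\]
Thus $V$ is the linear response of the packet $U$ to the change of viscosity caused by the dipole. We want $V$ to die out quickly, and yet to displace distant fluid particles.

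\begin{proposition}
\label{prop:pulse}
There is $A\in\mathcal A$ with the following properties.
\begin{itemize}
\item[(i)] $U$, $\nabla U$, $\Sigma$ and $H^2DU$ are $O((1+t+|x|)^{-n})$ for every $n$.
\item[(ii)] $|\nabla^jV(t,x)|\le C(1+t)^{-20}(1+|x|)^{-4-j}$ for $j=0,1$.
\item[(iii)] $\int_0^\infty V(t,x)\dd t=\Xi(x)+O(|x|^{-5})$ as $|x|\to\infty$, where $\Xi$ is homogeneous of degree $-4$ and has linearly independent components.
\end{itemize}
\end{proposition}

In the degree of a polynomial in $(t,x)$, we count $t$ twice. We call a polynomial vector field $\psi$ \emph{admissible} if $\div\psi=0$ and $\partial_t\psi+\nu\Delta\psi=0$. For any polynomial field $\psi$, let
\[
L_\psi(A)=\int_0^\infty\!\!\int H\,DU:D\psi\dd x\dd t .
\]
In the plane, the curl of a scalar $\Psi$ means $\nabla^\perp\Psi$. We set
\[
\Psi_*=\operatorname{Re}(x_1+ix_2)^3\quad(d=2),\qquad \Psi_*=(0,-2x_1x_3,2x_1x_2)\quad(d=3).
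\]
Then $\Psi_*$ is harmonic and $\curl\Psi_*=\nabla h$, with $h$ harmonic of degree $5-d$. For $d=3$ we have $h=2x_1^2-x_2^2-x_3^2$. The field $\psi_*=t\nabla h$ is homogeneous of degree $6-d$.

\begin{lemma}
\label{lem:alg}
There is $A\in\mathcal A$, odd if $d=2$, such that $L_{\psi_*}(A)\ne0$, $\partial^\gamma A(0)=0$ for $|\gamma|\le10$, and $L_\psi(A)=0$ for every admissible $\psi$ of degree at most $50$.
\end{lemma}

\begin{proof}
The homogeneous parts of an admissible field are admissible. Replacing $A$ by $A(\lambda\,\cdot)$, with $\lambda\ne0$, multiplies $\partial^\gamma A(0)$ by $\lambda^{|\gamma|}$. It multiplies $L_\psi(A)$ by $\lambda^{1-j}$ if $\psi$ is homogeneous of degree $j$. Taking $\lambda=-1$, we see that for $d=2$ the odd part of a solution is again a solution. So we can ignore the parity.

If no such $A$ exists, then $L_{\psi_*}$ is a linear combination of the finitely many other functionals. Comparing the powers of $\lambda$, we find an admissible $\psi$, homogeneous of degree $6-d$, with $L_{\psi_*+\psi}=0$ on $\mathcal A$. For a polynomial $F(x)$, completing the square gives
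\[
\int H(t,x)e^{ix\cdot\xi}F(x)\dd x=-e^{-t|\xi|^2}\bigl[(i\xi_1+\partial_1)e^{t\Delta}F\bigr](2it\xi).
\]
Put $\beta=1+\nu>1$ and $\Pi(t)=e^{t\Delta}(\psi_*+\psi)(t)$. We deduce that, for all unit vectors $\xi$ and all $v\perp\xi$,
\begin{equation}
\label{symbol}
\int_0^\infty e^{-\beta t}\,v\cdot\bigl[(i\xi_1+\partial_1)D\Pi\bigr](t,2it\xi)\,\xi\dd t=0 .
\end{equation}
We show that this is impossible.

\emph{The case $d=3$.} Here $\psi=p-\nu t\Delta p$, where $p(x)$ is a divergence-free cubic field. We can average over the orthogonal maps fixing $e_1$, since they preserve $H$ and $h$. So, with $x'=(x_2,x_3)$, we can assume that
\[
p=\bigl(-\tfrac23\gamma x_1^3-4\delta x_1|x'|^2,\ (\gamma x_1^2+\delta|x'|^2)x'\bigr)
\]
for some $\gamma,\delta\in\R$. Then $D\Pi=P(x)+tS$, where $P=Dp$ and $S=(1-\nu)D\Delta p+\nabla^2h$ is a constant diagonal matrix. Equation~\eqref{symbol} becomes
\[
8\xi_1\,v\cdot P(\xi)\xi=\beta\,v\cdot\bigl(\xi_1S+2\partial_1P(\xi)\bigr)\xi .
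\]
Take $\xi=(x,y,0)$ and $v=(-y,x,0)$. At the point $\xi$ we have $P_{22}-P_{11}=3\gamma x^2+7\delta y^2$ and $P_{12}=(\gamma-4\delta)xy$. With $\kappa=S_{22}-S_{11}$, we arrive at the polynomial identity
\[
8x^2\bigl[4(\gamma-\delta)x^2+(11\delta-\gamma)y^2\bigr]
=\beta(x^2+y^2)\bigl[(\kappa+14\gamma-8\delta)x^2-2(\gamma-4\delta)y^2\bigr].
\]
Setting $x=0$ gives $\gamma=4\delta$, and setting $y=ix$ gives $\gamma=3\delta$. Hence $p=0$ and $\kappa=0$. But $p=0$ implies $S=\nabla^2h$, so that $\kappa=-6$, a contradiction.

\emph{The case $d=2$.} Let $z=x_1+ix_2$ and $\zeta=\xi_1+i\xi_2=e^{i\varphi}$. We have $\Pi=\nabla^\perp\Phi$, with $\Phi=t\operatorname{Re}z^3+e^{(2-\beta)t\Delta}q$ for some homogeneous quintic $q(x)$. By symmetry we can take $q$ even in $x_2$. Up to terms that are linear in $x$,
\[
\Phi=\operatorname{Re}\Bigl[c_5z^5+c_3z^4\bar z+c_3'\,tz^3+c_1\bigl(z^3\bar z^2+24(2-\beta)tz^2\bar z\bigr)\Bigr],
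\]
with real coefficients and $c_3'=1+16(2-\beta)c_3$. For $v=\xi^\perp$ we have $v\cdot D\Pi\,\xi=(\zeta^2\partial_z^2+\bar\zeta^2\partial_{\bar z}^2)\Phi$. The monomials of $\Phi$ contribute to the integral~\eqref{symbol} as follows:
\begin{align*}
z^5&:\quad 480\beta^{-4}\bigl[\zeta^6+(1-\beta)\zeta^4\bigr],\\
z^4\bar z&:\quad 96\beta^{-4}\bigl[(3-\beta)\zeta^4+(3-2\beta)\zeta^2\bigr],\\
tz^3&:\quad 6\beta^{-3}\bigl[-2\zeta^4+(\beta-2)\zeta^2\bigr],\\
z^3\bar z^2&:\quad 96\beta^{-4}(2-\beta)(\zeta^2+1),\\
tz^2\bar z&:\quad 2\beta^{-3}\bigl[(\beta-2)\zeta^2-2\bigr].
\end{align*}
The conjugate monomials contribute the conjugate values. The coefficient of $\cos6\varphi$ gives $c_5=0$. The constant term gives $(1-\beta)(2-\beta)c_1=0$, so the terms containing $c_1$ contribute nothing. The coefficients of $\cos4\varphi$ and $\cos2\varphi$ now give
\[
8(3-\beta)c_3=\beta c_3',\qquad 16(2\beta-3)c_3=\beta(\beta-2)c_3' .
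\]
Eliminating $c_3'$, we get $\beta(\beta-1)c_3=0$. So $c_3=c_3'=0$, which contradicts the definition of $c_3'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pulse}]
Take $A$ from Lemma~\ref{lem:alg}, and put $r=\sqrt t+|x|$. All the derivatives of $U$ decrease rapidly in $(t,x)$, and $\nabla^jU=O(r^{11-j})$ near the origin for $j\le4$. On the other hand $|\nabla^jH|\le Cr^{-d-1-j}$. This proves~(i). It also shows that $g=\curl\div\Sigma$ and $\nabla g$ are bounded and rapidly decreasing.

The vorticity $\omega=\curl V$ satisfies
\[
\omega(t,x)=\int_0^\infty\!\!\int\Gamma(t-s,x-y)\,g(s,y)\dd y\dd s,
\]
where $\Gamma$ is the kernel of $e^{\nu t\Delta}$, extended by zero to $t<0$. Let $r\ge1$, and let $Q(s,y)$ be the Taylor polynomial of degree $50$ of $\Gamma(t-s,x-y)$ at $(s,y)=(0,0)$. It solves $\partial_sQ+\nu\Delta_yQ=0$, and its coefficients are bounded uniformly in $(t,x)$. After integrating by parts, each component of $\iint gQ$ is a multiple of some $L_\psi(A)$ with $\psi$ admissible. So $\iint gQ=0$, and we can replace $\Gamma$ by $\Gamma-Q$ in the formula for $\omega$. Where $\sqrt s+|y|\le r/4$, we have $|\Gamma-Q|\le Cr^{-d-51}(\sqrt s+|y|)^{51}$. The remaining region contributes $O(r^{-n})$ for every $n$, by the decay of $g$. The same argument applies to $\nabla\omega$. We conclude that
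\begin{equation}
\label{om}
|\omega|+|\nabla\omega|\le C(1+r)^{-50}\le C(1+t)^{-20}(1+|x|)^{-10}.
\end{equation}

For a harmonic polynomial $q(x)$ we have $\frac{\rm d}{{\rm d}t}\int\omega q=\int gq$. The right-hand side vanishes if $\deg q\le1$, because $g$ is a sum of second derivatives. If $d=2$ it vanishes also for $q$ homogeneous of degree two, because $g$ is then odd. Thus $\int\omega q=0$ whenever $\deg q\le4-d$. The Taylor coefficients of the Biot--Savart kernel are harmonic polynomials. Expanding this kernel and using~\eqref{om}, we obtain~(ii), as well as the asymptotic formula in~(iii) for $\bar V=\int_0^\infty V\dd t$.

It remains to study $\Xi$. Integrating by parts in time and then in space, we find
\[
\int\curl\bar V\cdot\Psi_*=-\int_0^\infty t\int g\cdot\Psi_*\dd x\dd t=\pm2\mu'(\theta_*)L_{\psi_*}(A)\ne0 .
\]
If $\Xi$ were zero, then $\bar V=O(|x|^{-5})$, and the left-hand side would equal $\pm\int\bar V\cdot\nabla h=0$. So $\Xi\ne0$. Moreover, $\Xi$ is the limit of $\lambda^4\bar V(\lambda x)$ as $\lambda\to\infty$, so it is curl-free away from the origin by~\eqref{om}. If $e\cdot\Xi\equiv0$ for some $e\ne0$, then $e\cdot\nabla\Xi=0$. Since $\Xi$ decays at infinity, this would force $\Xi=0$.
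\end{proof}

By~(iii), the functions $1,x_1,\dots,x_d,\Xi_1,\dots,\Xi_d$ are linearly independent on $\{|x|>2\}$. Hence we can fix points $y_0,\dots,y_{2d}$ with $|y_i|>2$ such that
\begin{equation}
\label{iso}
c\mapsto\Bigl(\sum_ic_iy_i,\ \sum_ic_i\Xi(y_i)\Bigr)\quad\text{is an isomorphism from }\Bigl\{\sum_ic_i=0\Bigr\}\text{ onto }\R^{2d}.
\end{equation}
We also fix an even function $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$.

\subsection{The cascade}
\label{sec:cascade}

Let $k_0$ be a large integer. We set
\[
a_k=e^{-k^4},\qquad \Lambda_k=\frac{a_{k-1}}{a_k},\qquad \eps_k=e^{-k^2},\qquad R_k=e^k,\qquad T=a_{k_0-1}^2 .
\]
Note that $\log\Lambda_k\sim4k^3$. From now on, constants may depend on $\mu$, $\bar u_0$, $\bar\theta_0$ and the objects fixed above. They do not depend on $k$, on $k_0$, or on the velocity fields chosen below. The symbol $o(1)$ refers to $k_0\to\infty$. We write $O(R^{-\infty})$ for a quantity bounded by $C_nR_k^{-n}$ for every $n$. Examples are $\eps_{k-1}$, and $\Lambda_k^{-\gamma}/\eps_k$ for any $\gamma>0$.

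For $\sigma\in\{0,1\}$ and $k\ge k_0$, define
\[
W_k^\sigma(t,x)=\frac{\eps_k}{a_k}\bigl(U+\sigma R_k^{-10}V\bigr)\Bigl(\frac t{a_k^2},\frac x{a_k}\Bigr),\qquad
\Sigma_k(t,x)=\frac{\eps_kR_k^{-10}}{a_k^2}\,\Sigma\Bigl(\frac t{a_k^2},\frac x{a_k}\Bigr),
\]
and
\[
\bar U=e^{\nu t\Delta}\bar u_0,\qquad W^\sigma=\bar U+\sum_{k\ge k_0}W^\sigma_k .
\]
By scaling, $\|W^\sigma_k\|_X\le C\eps_k$. We have $\partial_tW^\sigma-\nu\Delta W^\sigma=\sigma\P\div\sum_k\Sigma_k$. The field $W^\sigma(0)$ does not depend on $\sigma$, and we take it as the initial velocity $u_0$.

Let $\alpha$ be given by Lemma~\ref{lem:stokes}. With $\tau_k=t/a_k^2$, put
\begin{equation}
\label{defE}
E(t)=t^{3/8}+\sum_{k\ge k_0}a_k^{d/2-1}\eps_k\min\bigl\{R_k^{\alpha-15}\tau_k^{-\alpha},\ R_k\tau_k^{1/2}\bigr\}.
\end{equation}
We will look for the velocity $u^\sigma$ in the set
\[
\K^\sigma=\bigl\{W^\sigma+w\colon\ \div w=0,\ \ \|w\|_X\le1,\ \ \|w(t)\|_2\le E(t)\text{ for a.e. }t\in(0,T)\bigr\}.
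\]
This set is convex. In the weak topology of $L^2(Q_T)$ it is compact and metrizable.

We will often work in the \emph{units of stage $k$}. This means that lengths are divided by $a_k$ and times by $a_k^2$, that velocities are multiplied by $a_k$ and stresses by $a_k^2$, and that temperatures are unchanged. We then drop the index $k$ from $\eps$, $R$ and $\Lambda$. This change of units preserves the temperature equation, the $L^d$-norm of the velocity, and the quantity
\[
b(t)=\sqrt t\,\|W^\sigma(t)\|_\infty+t^{1/2-d/4}E(t).
\]
If $\theta$ solves the temperature equation with a drift $u\in\K^\sigma$, then~\eqref{nash} gives
\begin{equation}
\label{flux}
\|u\theta(t)\|_1\le Ct^{-1/2}\,b(t)\,\|\theta(t/2)\|_1 .
\end{equation}
In the original units,
\begin{equation}
\label{bsum}
b(t)\le Ct^{1/8}+C\sum_{j\ge k_0}\eps_jR_j\min\bigl\{\tau_j^{1/8},\tau_j^{-\alpha}\bigr\}.
\end{equation}

Let $k>k_0$ and pass to the units of stage $k$. Three times will play a role:
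\[
t_0=\Lambda^{1/4},\qquad t_1=\Lambda^{3/2},\qquad t_2=\Lambda^2R_{k-1}.
\]
They all lie in the time interval under consideration. For $t\le t_2$, the terms $j\ge k-1$ in~\eqref{bsum} add up to $O(R^{-\infty})$, and the others to at most $C(R_{k-1}/\Lambda_{k-1}^2)^{1/8}$. So
\begin{equation}
\label{b1}
b(t)=O(R^{-\infty})\qquad(0<t\le t_2).
\end{equation}
Next, the sum of all the terms in~\eqref{bsum} other than $j=k$ is at most $Cb'(t)$, where
\[
b'(t)=(t/\Lambda^2)^{1/8}+(\Lambda^2t)^{-\alpha}.
\]
It follows that
\begin{equation}
\label{b2}
b(t)\le C\Lambda^{-\alpha/4}\qquad(t_0\le t\le2t_1),
\end{equation}
and that~\eqref{flux} has the variant
\begin{equation}
\label{flux2}
\|(u-W^\sigma_k)\theta(t)\|_1\le C\bigl(\eps R^{\alpha-15}t^{-d/4-\alpha}+t^{-1/2}b'(t)\bigr)\|\theta(t/2)\|_1 .
\end{equation}

\subsection{Estimates on the temperature}
\label{sec:temp}

Fix a pair $(u^0,u^1)\in\K^0\times\K^1$. We now place the hot and cold spots of stage $k$, so that they send a dipole to stage $k-1$ when the drift is $u^1$, and none when it is $u^0$.

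\begin{lemma}
\label{lem:temp}
Let $k_0$ be large. For every $k>k_0$ there is $c^k\in\R^{2d+1}$, with $|c^k|\le\Lambda_k^{d+5/4}$, having the following property. Let $\theta_k^\sigma$ solve the temperature equation with drift $u^\sigma$ and with the datum given, in the units of stage $k$, by
\begin{equation}
\label{spots}
\sum_{i=0}^{2d}c^k_i\,\rho(x-R_ky_i).
\end{equation}
Then, in the units of stage $k-1$ and for $\sigma=0,1$,
\begin{equation}
\label{signal}
\bigl\|\theta^\sigma_k(t)-\sigma R_{k-1}^{-10}H(t)\bigr\|_1=O(R^{-\infty})\qquad(R_{k-1}^{-30}\le t\le R_{k-1}).
\end{equation}
The vector $c^k$ depends continuously on $(u^0,u^1)$ for the weak topology.
\end{lemma}

\begin{proof}
We work in the units of stage $k$. Let $c$ be any vector with $\sum_ic_i=0$, and let $\theta$ be the solution with drift $u^\sigma$ and the corresponding datum~\eqref{spots}.

\emph{Step 1: decay.} By~\eqref{IE} and~\eqref{flux}, for $0\le t'<t$,
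\begin{equation}
\label{duh}
\|\theta(t)-e^{(t-t')\Delta}\theta(t')\|_1\le C\int_{t'}^t(t-s)^{-1/2}s^{-1/2}\,b(s)\,\|\theta(s/2)\|_1\dd s .
\end{equation}
The datum has zero mean, so $\|e^{t\Delta}\theta(0)\|_1\le C|c|R(R^2+t)^{-1/2}$. Moreover,
\[
\int_0^t(t-s)^{-1/2}s^{-1/2}(R^2+s)^{-1/2}\dd s\le C(R^2+t)^{-1/2}\log(2+t),
\]
and $\log t_2\le Ck^3$. By~\eqref{b1}, the integral in~\eqref{duh} can be absorbed when we estimate $\sup_{t\le t_2}(R^2+t)^{1/2}\|\theta(t)\|_1$. Therefore, for $t\le t_2$,
\begin{equation}
\label{dec}
\|\theta(t)\|_1\le C|c|R(R^2+t)^{-1/2},\qquad \|\theta(t)-e^{t\Delta}\theta(0)\|_1=|c|\,O(R^{-\infty}).
\end{equation}

\emph{Step 2: the heat flux.} We claim that
\begin{equation}
\label{J}
J^\sigma(c):=\int_0^{t_0}\!\!\int u^\sigma\theta\dd x\dd t=\sigma\eps R^{-14}\sum_ic_i\Xi(y_i)+O\bigl(\eps R^{-14-\alpha}|c|\bigr).
\end{equation}
We insert~\eqref{dec} in~\eqref{flux2} and use $1<\frac d4+\alpha+\frac12<\frac32$. The contribution of $u^\sigma-W^\sigma_k$ is then at most
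\[
C|c|\Bigl(\eps R^{\alpha-15}R^{2-d/2-2\alpha}+R(t_0/\Lambda^2)^{1/8}+R\Lambda^{-2\alpha}\Bigr)\le C\eps R^{-14-\alpha}|c| .
\]

Consider now $W_k^\sigma=\eps(U+\sigma R^{-10}V)$. The times $t\ge R$ contribute $O(\eps R^{-19}|c|)$. For $t\le R$, \eqref{dec} allows us to replace $\theta$ by $e^{t\Delta}\theta(0)$. The probability density $e^{t\Delta}\rho(\cdot-Ry_i)$ has mass $O(R^{-\infty})$ outside the ball $B(Ry_i,R)$. On this ball $|x|\ge R$, so that $U=O(R^{-\infty})$ and
\[
|V(t,x)-V(t,Ry_i)|\le C(1+t)^{-20}R^{-5}|x-Ry_i| .
\]
Thus the contribution of $W^\sigma_k$ is
\[
\sigma\eps R^{-10}\sum_ic_i\int_0^\infty V(t,Ry_i)\dd t+O(\eps R^{-15}|c|),
\]
and~\eqref{J} follows from Proposition~\ref{prop:pulse}(iii).

\emph{Step 3: the choice of $c$.} Let $M=R_{k-1}^{-10}\Lambda^{d+1}$. We require that
\begin{equation}
\label{dip}
\int x\,\theta(t_0)\dd x=R\sum_ic_iy_i+J^\sigma(c)=-\sigma Me_1\qquad\text{for both }\sigma=0\text{ and }\sigma=1 .
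\end{equation}
This is the linear system
\[
\sum_ic_iy_i+\frac{J^0(c)}R=0,\qquad \frac{J^1(c)-J^0(c)}{\eps R^{-14}}=-\frac{Me_1}{\eps R^{-14}} .
\]
By~\eqref{J}, its left-hand side differs from the isomorphism~\eqref{iso} by an operator of norm $O(R^{-\alpha})$. So it has a unique solution $c=c^k$, and
\begin{equation}
\label{csize}
|c|\le CMR^{14}/\eps\le\Lambda^{d+5/4}.
\end{equation}

\emph{Step 4: the dipole.} Apply~\eqref{davies} with $\psi=|x|/\sqrt{t_0}$. Together with the Cauchy--Schwarz inequality, it gives $\int|x|^2|\theta(t_0)|\le C|c|t_0^{1+d/4}\le C|c|\Lambda^{1/2}$. The function $\theta(t_0)$ has zero mean, and its first moment is given by~\eqref{dip}. By Taylor's formula,
\[
\sqrt t\,\|e^{(t-t_0)\Delta}\theta(t_0)-\sigma MH(t)\|_1\le C(|c|+M)\Lambda^{-1/4}\qquad(t\ge t_1).
\]
Let $Y=\sup_{t_1\le t\le t_2}\sqrt t\,\|\theta(t)\|_1$, and use~\eqref{duh} with $t'=t_0$. For $s\le2t_1$ we apply~\eqref{b2} and~\eqref{dec}. For $s\ge2t_1$ we apply~\eqref{b1} and the definition of $Y$. For $t_1\le t\le t_2$, we get
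\[
\sqrt t\,\|\theta(t)-e^{(t-t_0)\Delta}\theta(t_0)\|_1\le C\bigl(\Lambda^{-\alpha/4}R|c|+O(R^{-\infty})Y\bigr)\log\Lambda .
\]
In view of~\eqref{csize}, the last two estimates give
\[
\sqrt t\,\|\theta(t)-\sigma MH(t)\|_1\le O(R^{-\infty})(M+Y).
\]
As $\sqrt t\,\|H(t)\|_1$ is constant, this implies $Y\le CM$. In the units of stage $k-1$, the function $MH$ becomes $R_{k-1}^{-10}H$, and the interval $[t_1,t_2]$ becomes $[\Lambda^{-1/2},R_{k-1}]$. This proves~\eqref{signal}.

\emph{Step 5: continuity.} Let $u_n\rightharpoonup u$ in $\K^\sigma$, and fix a bounded and compactly supported datum. The corresponding temperatures are bounded in $\E_T$, their time derivatives are bounded in $L^2((0,T),H^{-1})$, and their tails are uniformly small by~\eqref{davies}. By the Aubin--Lions lemma and the uniqueness in Lemma~\ref{lem:heat}, they converge in $L^2(Q_T)$ to the temperature with drift $u$. So the linear maps $J^\sigma$, and hence $c^k$, depend continuously on the drifts.
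\end{proof}

Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ on the unit ball. Denote by $\bar\theta^\sigma$ the solution with drift $u^\sigma$ and datum $\bar\theta_0+(\theta_*-\bar\theta_0)\chi(\cdot/a_{k_0-1})$. Set
\[
\theta^\sigma=\bar\theta^\sigma+\sum_{k>k_0}\theta^\sigma_k .
\]
The datum $\theta_0=\theta^\sigma(0)$ \emph{does not depend on $\sigma$}. As $|c^k|\le e^{Ck^3}$, for $0\le r<d/2$ we have
\begin{equation}
\label{data}
\|\theta_0-\bar\theta_0\|_{L^1\cap H^r}\le C_r\Bigl(a_{k_0-1}^{d/2-r}+\sum_{k>k_0}e^{Ck^3}a_k^{d/2-r}\Bigr)=o(1).
\end{equation}
For the same reason, the series defining $\theta^\sigma$ converges in $\E_T$ and in $C([0,T],L^q)$ for $1\le q<\infty$, uniformly with respect to $(u^0,u^1)$ and with bounds independent of $k_0$. By Step~5, the map $(u^0,u^1)\mapsto\theta^\sigma$ is continuous into $L^2(Q_T)$.

We need one more fact: near each packet, the temperature is essentially $\theta_*$ plus the dipole. Let $k\ge k_0$. In the units of stage $k$, define
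\[
\Omega_t=\{|x|\le R^2\}\setminus\bigcup_iB\bigl(Ry_i,\,k^4\sqrt{1+t}\bigr),\qquad
\eta=\theta^\sigma-\theta_*-\sigma R^{-10}H .
\]
We claim that
\begin{equation}
\label{local}
\|\eta(t)\|_{L^1(\Omega_t)}=O(R^{-\infty})\qquad(R^{-30}\le t\le R).
\end{equation}
The term $\theta^\sigma_{k+1}-\sigma R^{-10}H$ is covered by~\eqref{signal}. For $j\ge k+2$,
\[
\|\theta_j^\sigma(t)\|_1\le C|c^j|(a_j/a_k)^d\le C\Lambda_j^{d+5/4}(\Lambda_j\Lambda_{j-1})^{-d}\le\Lambda_j^{-1/2},
\]
and these bounds add up to $O(R^{-\infty})$. What remains is $\bar\theta^\sigma-\theta_*+\sum_{j\le k}\theta^\sigma_j$. At time zero this function is bounded by $e^{Ck^3}$, and it vanishes outside the balls $B(Ry_i,1)$ and the set $\{|x|\ge\Lambda\}$. Apply~\eqref{davies} with $c=\theta_*$ and $\psi=-\operatorname{dist}(\cdot,\Omega_t)/\sqrt{1+t}$. We find that its norm in $L^2(\Omega_t)$ is at most $Ce^{Ck^3-k^4}$. This proves~\eqref{local}.

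\subsection{Estimates on the velocity}
\label{sec:vel}

With $\theta^\sigma$ as above, we now solve
\begin{equation}
\label{NS}
\partial_tv+\div(v\otimes v)+\nabla p=\div\bigl(2\mu(\theta^\sigma)Dv\bigr)+\theta^\sigma e_d,\qquad\div v=0,\qquad v(0)=u_0 .
\end{equation}

\begin{lemma}
\label{lem:vel}
There is $r_0>0$ such that, for large $k_0$, problem~\eqref{NS} has exactly one solution $v^\sigma$ with $\|v^\sigma-W^\sigma\|_X\le r_0$. This solution belongs to $\K^\sigma\cap\E_T\cap C([0,T],L^d)$.
\end{lemma}

\begin{proof}
We drop the superscript $\sigma$ and write $m=\mu(\theta)$. The difference $w=v-W$ must solve~\eqref{stokes} with $f=\theta e_d$ and
\[
F=F_*-W\otimes w-w\otimes W-w\otimes w,\qquad F_*=2(m-\nu)DW-\sigma\sum_k\Sigma_k-W\otimes W .
\]
The norm of $F_*$ in $(L^2\cap L^{(d+2)/2})(Q_T)$ and the norm of $W$ in $(L^4\cap L^{d+2})(Q_T)$ are $o(1)$. By~\eqref{maxreg} and the contraction principle, there is a unique solution $w$ in a ball of $X$ of fixed radius $r_0$. It satisfies $\|w\|_X=o(1)$ and $w\in\E_T\cap C([0,T],L^d)$.

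It remains to prove that $\|w(t)\|_2\le E(t)$. We have $\|w\otimes w\|_2\le C\|w\|_d\|\nabla w\|_2$ and $\sqrt t\,\|W(t)\|_\infty=o(1)$. So in~\eqref{decay} the three terms of $F$ that contain $w$ can be absorbed, and
\begin{equation}
\label{wbound}
t^\alpha\|w(t)\|_2\le C\|s^\alpha F_*\|_{L^2(Q_t)}+Ct^{1+\alpha}.
\end{equation}
With $W_{<k}=\bar U+\sum_{j<k}W_j$, we split $F_*=\bar F+\sum_kF_k$, where $\bar F=2(m-\nu)D\bar U-\bar U\otimes\bar U$ and
\[
F_k=\bigl[2(m-\nu)DW_k-\sigma\Sigma_k\bigr]-\bigl[W_k\otimes W_k+W_k\otimes W_{<k}+W_{<k}\otimes W_k\bigr].
\]
Clearly $\|\bar F(t)\|_2\le C$. We claim that, in the units of stage $k$,
\begin{equation}
\label{Fk}
\|F_k(t)\|_2\le C\eps,\qquad \|t^\alpha F_k\|_{L^2_{t,x}}\le Ck^6\eps R^{-15},
\end{equation}
the last norm being taken over the whole time interval. Assuming this, \eqref{wbound} gives in the original units
\[
\|w(t)\|_2\le C\sqrt t+C\sum_ka_k^{d/2-1}\eps_k\min\bigl\{k^6R_k^{-15}\tau_k^{-\alpha},\ \tau_k^{1/2}\bigr\}.
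\]
For large $k_0$ this is at most $E(t)$, as required.

Let us prove~\eqref{Fk}. In the units of stage $k$ we have $\|W_{<k}\|_\infty\le C/\Lambda$. So the second bracket in $F_k$ has $L^2$-norm at most $C\eps(\eps+\Lambda^{-1})(1+t)^{-20}$, which is negligible. The first bracket equals $2\eps\,\Phi$, where
\[
\Phi=\bigl(m-\nu-\sigma R^{-10}\mu'(\theta_*)H\bigr)DU+\sigma R^{-10}(m-\nu)DV .
\]
By Proposition~\ref{prop:pulse}, $\|\Phi(t)\|_2\le C(1+t)^{-20}$. This gives the first bound in~\eqref{Fk}. It also shows that the times $t\le R^{-30}$ and $t\ge R$ contribute at most $CR^{-15}$ to $\|t^\alpha\Phi\|_{L^2_{t,x}}$.

Let $R^{-30}\le t\le R$. Outside $\Omega_t$ we have $|x|\ge R$, and we use only that $m$ is bounded. There the terms containing $DU$ are negligible, by Proposition~\ref{prop:pulse}(i). On the balls removed from $\Omega_t$, the $L^2$-norm of $DV$ is at most $Ck^{2d}(1+t)^{d/4-20}R^{-5}$. On $\{|x|\ge R^2\}$ it is at most $C(1+t)^{-20}R^{-7}$. So the complement of $\Omega_t$ contributes at most $Ck^6R^{-15}$.

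On $\Omega_t$ we use $\theta=\theta_*+\sigma R^{-10}H+\eta$. As $\mu$ is bounded and of class $C^2$, for all $y\in\R$ we have
\[
|\mu(\theta_*+y)-\nu-\mu'(\theta_*)y|\le Cy^2,\qquad|\mu(\theta_*+y)-\nu|\le C|y|^{1/2}.
\]
Treating the cases $|\eta|\le1$ and $|\eta|>1$ separately, we deduce that
\[
|\Phi|\le CR^{-20}H^2|DU|+CR^{-15}|H|^{1/2}|DV|+C|\eta|^{1/2}\bigl(|DU|+|DV|\bigr).
\]
The first term is controlled by Proposition~\ref{prop:pulse}(i). For the second we use Proposition~\ref{prop:pulse}(ii) and $\|H(t)\|_1=Ct^{-1/2}$. By~\eqref{local}, the third is $O(R^{-\infty})$ in $L^2(\Omega_t)$. So $\Omega_t$ contributes at most $CR^{-15}$, and~\eqref{Fk} follows.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{th:non}}

\begin{proof}[Proof of Theorem~\ref{th:non}]
For large $k_0$, Lemmas~\ref{lem:temp} and~\ref{lem:vel} define a map
\[
\K^0\times\K^1\to\K^0\times\K^1,\qquad (u^0,u^1)\mapsto(v^0,v^1).
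\]
Let us check that it is weakly continuous. If $(u^0_n,u^1_n)\rightharpoonup(u^0,u^1)$, then $\theta^\sigma_n\to\theta^\sigma$ in $L^2(Q_T)$. So, along a subsequence, $\mu(\theta_n^\sigma)\to\mu(\theta^\sigma)$ boundedly and almost everywhere. The fields $v_n^\sigma$ are bounded in $X$, and their time derivatives are bounded in $L^2((0,T),H^{-1})$. Along a further subsequence they converge weakly, and strongly in $L^2_{\rm loc}$. The limit solves~\eqref{NS} and lies within distance $r_0$ of $W^\sigma$ in $X$. By Lemma~\ref{lem:vel} it equals $v^\sigma$, so the whole sequence converges.

By the Schauder--Tychonoff theorem, the map has a fixed point $(u^0,u^1)$. Then $(u^0,\theta^0)$ and $(u^1,\theta^1)$ are finite energy solutions of~\eqref{B}, with the same data $(u_0,\theta_0)$. The temperature $\theta_0$ is compactly supported. By~\eqref{data} and the bound $\|u_0-\bar u_0\|_{L^2\cap L^d}\le C\sum_{k\ge k_0}\eps_k$, the data have the required properties if $k_0$ is large.

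The regularity stated in the theorem follows from Lemma~\ref{lem:vel}, from~\eqref{nash}, and from the convergence of the series defining $\theta^\sigma$. The energy equalities hold because $u^\sigma\otimes u^\sigma$ and $u^\sigma\theta^\sigma$ belong to $L^2(Q_T)$.

Finally, apply~\eqref{local} at time $1$ in the units of stage $k$. It gives
\[
\theta^1(1)-\theta^0(1)=R_k^{-10}H(1)+O(R^{-\infty})\qquad\text{in }L^1(B(0,1)).
\]
Hence, in the original units, $\theta^1(a_k^2)\ne\theta^0(a_k^2)$ for all large $k$. By Lemma~\ref{lem:heat}, the temperature is determined by $\theta_0$ and by the velocity. Therefore $u^0$ and $u^1$ cannot agree on any interval $(0,\tau)$.
\end{proof}

\end{document}
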